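\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\IT}{\mathcal{I}^{\mathrm{T}}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ones}[1]{1^{\{#1\}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tdeg}{tdeg}
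\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}

\title[Linear independence measures for Thakur's basis]{Sharp linear independence measures for Thakur's basis of multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Thakur's basis conjecture, proved by Chang--Chen--Mishiba and by Im--Kim--Le--Ngo Dac--Pham, a nontrivial $\Fq[\theta]$-linear form in certain multiple zeta values of weight $w$ never vanishes. We determine how small such a form can be. For all $q$ and $w$ we give an explicit lower bound in terms of the height, and we show that its exponent is best possible up to a factor independent of $w$. The optimal exponent has order $q^{w}/(\log w)^{\log_2 q}$. When all weights up to $w$ are allowed, it has order $q^{w-\log^{*}_q w}$, where $\log_q^{*}$ is the iterated logarithm. The argument is elementary, and it contains a new proof of the linear independence of Thakur's basis.
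\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basis conjectures}
Hoffman conjectured that the real multiple zeta values (MZV's) of weight $w$ with entries in $\{2,3\}$ form a basis for the rational span of all MZV's of weight $w$. Brown~\cite{Br12} proved that they span. Their linear independence is open, so one cannot yet ask for a measure of it. Over function fields the linear independence is known, and the measure is the subject of this paper.

Let $A:=\Fq[\theta]$, $k:=\Fq(\theta)$ and $k_\infty:=\Fq(\!(1/\theta)\!)$, with absolute value $|x|_\infty=q^{\deg x}$. For a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers, of weight $\wt(\fs):=s_1+\cdots+s_r$ and depth $\dep(\fs):=r$, Thakur's MZV~\cite{T04} is
\[
\zeta_A(\fs):=\sum \frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\in k_\infty ,
\]
summed over monic $a_i\in A$ with $\deg a_1>\cdots>\deg a_r$. Put $\zeta_A(\emptyset):=1$. We write $\cZ_w$ (resp.\ $\cZ_{\le w}$) for the $k$-span of the MZV's of weight $w$ (resp.\ at most $w$). Let $\IT$ consist of $\emptyset$ and of the tuples with $s_1,\ldots,s_{r-1}\le q$ and $s_r<q$. Its subsets $\IT_w$ and $\IT_{\le w}$ are defined by the weight, and $d'_w:=|\IT_w|$.

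The next statement was conjectured by Thakur~\cite{T17}, following Todd's prediction~\cite{To18} that $\dim_k\cZ_w=d_w'$. Ngo Dac~\cite{ND21} proved the spanning part.

\begin{theorem}[Chang--Chen--Mishiba~\cite{CCM23}; Im--Kim--Le--Ngo Dac--Pham~\cite{IKLNP24a}]\label{T:basis}
For every $w\ge1$, the values $\zeta_A(\fs)$ with $\fs\in\IT_w$ form a $k$-basis of $\cZ_w$.
\end{theorem}

Chang~\cite{C14} had shown that the sum of the spaces $\cZ_w$ is direct, so $\IT_{\le w}$ gives a basis of $\cZ_{\le w}$. All these independence proofs rest on the Anderson--Brownawell--Papanikolas criterion~\cite{ABP04}. Theorem~\ref{T:basis} has since been extended to cyclotomic MZV's~\cite{IKLNP24b}. It has also been used to find the $\Fq$-linear relations among MZV's~\cite{IKN26,HHLL26} and to show that they generate a polynomial algebra~\cite{La26}. These results are qualitative. On the quantitative side, irrationality measures in depth one go back to Ch\'erif and de Mathan~\cite{CdM93}.

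\subsection{The main results}
By a \emph{form of weight at most $w$} we mean an expression
\[
\Lambda=\sum_{\fs\in\IT_{\le w}}a_\fs\,\zeta_A(\fs)\qquad(a_\fs\in A,\ \text{not all zero}).
\]
Its \emph{height} is $H:=\max_\fs|a_\fs|_\infty$. It is \emph{homogeneous of weight $w$} if $a_\fs=0$ whenever $\wt(\fs)<w$. The independence in Theorem~\ref{T:basis} says that homogeneous forms do not vanish. We put
\[
C_w:=q^{q^{w+1}}.
\]

\begin{theorem}\label{T:explicit}
Let $w\ge1$. Every form of weight at most $w$ satisfies
\[
|\Lambda|_\infty\ge (C_wH)^{-q^{w+2}}.
\]
\end{theorem}

The proof uses neither Theorem~\ref{T:basis} nor a transcendence criterion. Together with Ngo Dac's spanning theorem, it therefore gives a new proof of Theorem~\ref{T:basis} and of the directness of $\sum_w\cZ_w$.

The exponent $q^{w+2}$ is close to the truth, but it does not have the right order of magnitude. Our main theorem finds that order. Define a tower by $y_0:=1$ and $y_{i+1}:=q^{y_i}$, and let $\log_q^*w$ be the least $i$ with $y_i\ge w$.

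\begin{theorem}\label{T:main}
Let $q$ be any prime power and let $w\ge3$.
\begin{enumerate}
\item Put $\alpha:=w-\log_2\log_2w$. Every homogeneous form of weight $w$ satisfies
\[
|\Lambda|_\infty\ge(C_wH)^{-q^{\alpha+8}},
\]
and infinitely many of them satisfy $|\Lambda|_\infty\le H^{-q^{\alpha-18}}$.
\item Put $\beta:=w-\log_q^*w$. Every form of weight at most $w$ satisfies
\[
|\Lambda|_\infty\ge(C_wH)^{-q^{\beta+9}},
\]
and infinitely many of them satisfy $|\Lambda|_\infty\le H^{-q^{\beta-17}}$.
\end{enumerate}
\end{theorem}

For a $k$-subspace $V\subset k_\infty$ with basis $\xi_1,\ldots,\xi_n$, let $\omega(V)$ be the supremum of the $\omega$ for which $|\sum a_i\xi_i|_\infty\le(\max|a_i|_\infty)^{-\omega}$ has infinitely many nonzero solutions in $A^n$. This \emph{linear independence exponent} does not depend on the basis.

\begin{corollary}\label{C:exponent}
For $w\ge3$ we have
\[
\omega(\cZ_w)\asymp\frac{q^w}{(\log w)^{\log_2q}}\qquad\text{and}\qquad\omega(\cZ_{\le w})\asymp q^{\,w-\log_q^*w},
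\]
with implied constants depending only on $q$.
\end{corollary}

\begin{remark}
The box principle gives $\omega(V)\ge n-1$, and equality holds for almost all $(\xi_1,\ldots,\xi_n)$. The recurrence $d'_w=d'_{w-1}+\cdots+d'_{w-q}$ for $w>q$ gives $d'_w=O(\lambda^w)$ for some $\lambda<2$. Thus for every $q$, the exponent of Thakur's basis exceeds the generic one by a factor exponential in $w$.
\end{remark}

\begin{remark}
That these exponents are finite is what one expects from Mahler's method; see \cite{AF26} for characteristic zero. The point of Theorem~\ref{T:main} is the dependence on $w$. We do not determine the exact values of the exponents, and we have not tried to optimize the four numerical constants.
\end{remark}

\subsection{Strategy of proofs}
As in Wade's method~\cite{Wa41}, we cut every series at a point $m$, chosen so that $q^m$ is roughly $\log_qH$. This writes $\Lambda$ as a combination of tails $T_m(\fu)$.

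\begin{itemize}
\item[(I)] Up to a rational factor, $T_m(\fu)$ is the value at $z=\theta^{q^m}$ of a power series $F(\fu)$ in $1/z$. Such deformations were introduced in depth one by Denis~\cite{De06}. They are essentially the series of \cite{P08,AT09,C14} with the roles of the two variables exchanged. When the entries of $\fu$ lie in $\{1,\ldots,q\}$, the order of $F(\fu)$ is governed by the integer with these digits in base $q$. We obtain an explicit family $z^iF(\fu)$ with distinct orders, and a count shows that it is a basis. This yields an expansion of $\Lambda$ without cancellation, and Theorem~\ref{T:explicit} follows.
\item[(II)] If $|\Lambda|_\infty$ is about $H^{-q^{w-j}}$ or smaller, this expansion contains only tails of depth at least $w-j$. Their indices consist of runs of $1$'s, separated by at most $j$ larger entries. We bound the length of a run in terms of the number $K$ of indices that follow it. The bound is linear in $K$ for homogeneous forms, by a zero estimate. It is exponential in $K$ in general, by a divisibility argument. Iterating $j$ times produces $\log_2\log_2w$ and $\log^*_qw$.
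\item[(III)] In the other direction, we build small forms from indices with entries $1$ and $2$, one entry at a time, by counting dimensions over $\Fq$.
\end{itemize}

\subsection{Organization of the paper}
Sec.~\ref{S:carry} fixes notation and deforms the known linear relations. Step (I) and the proof of Theorem~\ref{T:explicit} occupy Sec.~\ref{S:expansion}. Steps (II) and (III), which together prove Theorem~\ref{T:main}, are carried out in Sec.~\ref{S:measure} and Sec.~\ref{S:small}. A combinatorial statement needed in (II) is proved in the appendix.

\section{Carry relations}\label{S:carry}

\subsection{Indices}
Our notation mostly follows \cite{CCM23}. Let $\cI$ be the set of \emph{indices}, that is, of finite and possibly empty tuples of positive integers. Let $\cJ$ be the set of indices all of whose entries are at most $q$, so that $\IT\subset\cJ$. Concatenation is written $(\fu,\fv)$. We call $\fu$ a \emph{prefix} and $\fv$ a \emph{suffix} of $(\fu,\fv)$, and we say that $(\fu,\fv)$ \emph{begins with} $\fu$; either part may be empty. The index with $b$ entries equal to $1$ is $\ones{b}$. The \emph{defect} of an index is
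\[
\delta(\fs):=\wt(\fs)-\dep(\fs)\ge0 .
\]

Let $\cH$ be the $k$-vector space on the symbols $[\fs]$, $\fs\in\cI$, and let $\Supp(P)$ be the set of indices occurring in $P\in\cH$. Square brackets also denote concatenation, extended multilinearly. The bilinear operation $\boxplus$ is given by
\[
(s_1,\ldots,s_r)\boxplus(u_1,\ldots,u_l):=[s_1,\ldots,s_{r-1},s_r+u_1,u_2,\ldots,u_l],
\]
and it is zero if one of the two indices is empty.

For a sequence $x_0,x_1,\ldots$ tending to $0$ in $k_\infty$ or in $k(\!(1/z)\!)$, and for $0\le d\le\infty$, we put
\[
S_{<d}(\fs):=\sum_{d>d_1>\cdots>d_r\ge0}x_{d_1}^{s_1}\cdots x_{d_r}^{s_r},\qquad S_{<d}(\emptyset):=1,
\]
and extend linearly. Then $S_{<d}(P)S_{<d}(Q)=S_{<d}(P*Q)$, where $*$ is the usual harmonic product. This product has integer coefficients and adds weights. In particular, $(a)*\fv$ is the sum over all ways of inserting $a$ into $\fv$ as a new entry or adding it to one entry.

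\subsection{Truncated sums and tails}
Put $L_0:=1$ and $L_d:=(\theta-\theta^q)\cdots(\theta-\theta^{q^d})$. With $\kappa_m:=(q^m-1)/(q-1)$ we have $\deg L_{m-1}=\kappa_m-1$. We use two sequences, both defined for $d\ge-1$.
\begin{itemize}
\item[(a)] $x_{-1}=0$ and $x_d=1/L_d$ for $d\ge0$. Here we write $\sL_{<d}:=S_{<d}$ and $\sL:=S_{<\infty}$.
\item[(b)] $x_d=\prod_{i=0}^d(\theta-z^{q^i})^{-1}\in A[\![1/z]\!]$, so $x_{-1}=1$. Here we write $F:=S_{<\infty}$.
\end{itemize}
By Carlitz's formula \cite[Thm.~5.9.1]{T04}, the sum of $a^{-s}$ over the monic $a$ of degree $d$ equals $L_d^{-s}$ when $1\le s\le q$. Hence $\zeta_A(\fs)=\sL(\fs)$ for $\fs\in\cJ$. A form is therefore a value $\sL(P)$, where $P\ne0$ is an $A$-linear combination of elements of $\IT_{\le w}$.

For $m\ge1$ we define the \emph{tails}
\begin{equation}\label{E:tail}
T_m(\fs):=\sum_{d_1>\cdots>d_r\ge m}L_{d_1}^{-s_1}\cdots L_{d_r}^{-s_r}=L_{m-1}^{-\wt(\fs)}\,F(\fs)\big|_{z=\theta^{q^m}} ,\qquad T_m(\emptyset):=1 .
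\end{equation}
The second equality holds because the sequence (b) specializes to $L_{m-1}/L_{m+d}$.

For $P=\sum a_\fs[\fs]\in\cH$ and $\fu\in\cI$, put
\[
P_\fu:=\sum_{\fv}a_{(\fu,\fv)}[\fv]\qquad\text{and}\qquad f^P_\fu(d):=\sL_{<d}(P_\fu).
\]
Splitting the ranges of summation gives
\begin{align}
f_\fu^P(d+1)-f_\fu^P(d)&=\sum_{a\ge1}L_d^{-a}f^P_{(\fu,a)}(d),\label{E:difference}\\
\sL(P)&=\sum_{\fu}f^P_\fu(m)\,T_m(\fu).\label{E:split}
\end{align}
If the indices in $P$ have weight at most $n$ and the coefficients are polynomials of degree at most $h$, then for $d\ge1$
\begin{equation}\label{E:size}
L_{d-1}^n\,\sL_{<d}(P)\in A\qquad\text{and}\qquad\deg\sL_{<d}(P)\le h .
\end{equation}

\subsection{The reduction map}
For the sequence (a) and $d=\infty$, the following relations are those of Im--Kim--Ngo Dac \cite[Prop.~4.3]{IKN26}, called carry relations in \cite{HHLL26}. They originate in \cite{To18,ND21}. We need them for truncated sums and for the sequence (b) as well.

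\begin{lemma}\label{L:carry}
Put $g_0:=0$ in case {\rm(a)} and $g_0:=\theta-z$ in case {\rm(b)}. Let $\fp,\fv\in\cI$. Put $\epsilon:=1$ if $\fv=\emptyset$ and $\epsilon:=0$ otherwise, and put $Y:=g_0[1,\fv]+L_1[1,(q-1)*\fv]$. Then
\[
S_{<d}\bigl([\fp,q,\fv]+[\fp,(q)\boxplus\fv]+\epsilon x_{-1}^q[\fp]\bigr)=S_{<d}\bigl([\fp,Y]+\fp\boxplus Y\bigr)
\]
holds for $d=\infty$. If $\fp\ne\emptyset$, it holds for every $d\ge0$.
\end{lemma}

\begin{proof}
Let $z_d:=\theta^{q^d}$ in case (a) and $z_d:=z^{q^d}$ in case (b). In both cases $x_{d-1}=(\theta-z_d)x_d$ for $d\ge0$. Put $g_d:=(\theta-z_d)x_{d-1}^{q-1}$. Then $x_{d-1}^q=x_dg_d$ and
\[
g_{d+1}-g_d=\bigl(\theta-z_d^q-(\theta-z_d)^q\bigr)x_d^{q-1}=L_1x_d^{q-1},
\]
so that
\begin{equation}\label{E:g}
g_d=g_0+L_1S_{<d}(q-1).
\end{equation}
For $e\ge0$ it follows that
\[
S_{<e}\bigl([q,\fv]+(q)\boxplus\fv\bigr)+\epsilon x_{-1}^q=\sum_{i=0}^ex_{i-1}^qS_{<i}(\fv)=\sum_{i=0}^ex_ig_iS_{<i}(\fv)=S_{<e+1}(Y).
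\]
If $\fp=\emptyset$, let $e\to\infty$. If $\fp=(p_1,\ldots,p_r)$ is nonempty, take $e=d_r$, multiply by $x_{d_1}^{p_1}\cdots x_{d_r}^{p_r}$, and sum over $d>d_1>\cdots>d_r\ge0$.
\end{proof}

Each $\fs\notin\IT$ can be written in exactly one way as
\begin{equation}\label{E:decomp}
\fs=(\fp,q)\ \text{ (we then set $\fv:=\emptyset$)}\qquad\text{or}\qquad\fs=(\fp,(q)\boxplus\fv)\ \text{ with }\fv\ne\emptyset,
\end{equation}
where $\fp\in\cJ$. With $\epsilon$ as in the lemma, we put
\[
U(\fs):=(\epsilon-1)[\fp,q,\fv]+L_1[\fp,1,(q-1)*\fv]+L_1\,\fp\boxplus[1,(q-1)*\fv].
\]
We put $U(\fs):=[\fs]$ for $\fs\in\IT$ and extend $U$ linearly to $\cH$. For $\fs\notin\IT$, each index in $U(\fs)$ has the weight of $\fs$. It either has larger depth, or has the same depth and is lexicographically larger. Hence the iterates $U^e(P)$ stabilize at an element $\red(P)$ supported on $\IT$. The map $\red$ is defined over $A$, preserves weights, and does not increase defects.

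\begin{proposition}\label{P:red}
We have $\sL\circ\red=\sL$. For every $\fs\in\cI$, the difference $F(\fs)-F(\red(\fs))$ is an $A$-linear combination of series $z^iF(\fu)$ with $i\ge0$, $\wt(\fu)<\wt(\fs)$ and $\wt(\fu)+(q-1)i\le\wt(\fs)$.
\end{proposition}

\begin{proof}
For $\fs\notin\IT$, Lemma~\ref{L:carry} gives $\sL(\fs)=\sL(U(\fs))$ and
\[
F(\fs)-F(U(\fs))=(\theta-z)F\bigl([\fp,1,\fv]+\fp\boxplus[1,\fv]\bigr)-\epsilon F(\fp).
\]
The indices in the first term on the right have weight $\wt(\fs)-(q-1)$. Now iterate.
\end{proof}

The next proposition says that reduction has no effect in the middle of a long run of $1$'s. It is proved in the appendix and is used only in Sec.~\ref{S:measure}.

\begin{proposition}\label{P:local}
Let $\fp\in\cJ$, $i\ge0$ and $b\ge2i+2$. Let $Q\in\cH$ be supported on indices $\fu\in\cJ$ with $\delta(\fu)\le\delta(\fp)+i$. Assume that no index in $\Supp(Q)$ begins with $(\fp,\ones{c},a)$, where $0\le c\le b+i$ and $a\ge2$. Then
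\[
f^{Q}_{(\fp,\ones{b})}(d)=f^{\red(Q)}_{(\fp,\ones{b})}(d)\qquad\text{for all }d\ge0 .
\]
\end{proposition}

\section{Expansions without cancellation}\label{S:expansion}
In this section we expand an arbitrary form in terms whose absolute values are distinct. We write $\val:=-\deg$ on $k_\infty$.

\subsection{Orders}
For a nonzero $G=\sum_nr_nz^{-n}\in k(\!(1/z)\!)$, let $\ord G$ be the least $n$ with $r_n\ne0$, and let $\tdeg G:=\sup_n(\deg r_n-n)$ be the total degree. The series of finite total degree form a ring. They can be evaluated at $z=\theta^{q^m}$ for $m\ge1$, since the $n$th term then has degree at most $\tdeg G-n(q^m-1)$.

For $\fs=(s_1,\ldots,s_r)\in\cI$ we put
\[
n(\fs):=\sum_{l=1}^rs_lq^{r-l}\qquad\text{and}\qquad N(\fs):=\sum_{l=1}^rs_l\kappa_{r-l+1}=\frac{q\,n(\fs)-\wt(\fs)}{q-1}.
\]
In case (b), the series $x_d$ has leading term $\pm z^{-\kappa_{d+1}}$ and total degree $-\kappa_{d+1}$. In the sum defining $F(\fs)$, the term with $(d_1,\ldots,d_r)=(r-1,\ldots,0)$ is the only one of least order. Therefore
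\begin{equation}\label{E:order}
\begin{gathered}
F(\fs)=\pm z^{-N(\fs)}+(\text{terms of higher order}),\qquad\tdeg F(\fs)=-N(\fs),\\
\val\bigl(F(\fs)|_{z=\theta^{q^m}}\bigr)=q^mN(\fs).
\end{gathered}
\end{equation}
Put $N_w:=N(\ones{w})=\kappa_1+\cdots+\kappa_w$. Since $N(\fs)=\sum_{i=0}^{r-1}q^i(s_1+\cdots+s_{r-i})$, we have
\begin{equation}\label{E:Nw}
N(\fs)\le N_w\ \text{ if }\wt(\fs)\le w,\qquad\text{and}\qquad(q-1)N_w+w=q\kappa_w<q^{w+1}.
\end{equation}

For a nonempty $\fu\in\cJ$, let $\tau(\fu)$ be the largest $\tau$ such that $\fu=(\fu',\ones{\tau})$ with $\fu'\ne\emptyset$. Put $\tau(\emptyset):=\infty$. We call a pair $(i,\fu)$, and the series $z^iF(\fu)$, \emph{standard} if $\fu\in\cJ$ and $0\le i\le\tau(\fu)$.

Every nonnegative integer has a unique expansion in base $q$ with digits in $\{1,\ldots,q\}$. So each nonempty $\fu\in\cJ$ has a predecessor $\fu^-\in\cJ$, defined by $n(\fu^-)=n(\fu)-1$.

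\begin{lemma}\label{L:orders}
For nonempty $\fu\in\cJ$ we have $N(\fu)-N(\fu^-)=\tau(\fu)+1$. Consequently every integer is the order of $z^iF(\fu)$ for exactly one standard pair $(i,\fu)$.
\end{lemma}

\begin{proof}
Let $\tau:=\tau(\fu)$. Either $\fu=(\fp,a,\ones{\tau})$ with $a\ge2$, or $\fu=\ones{\tau+1}$. Accordingly $\fu^-$ is $(\fp,a-1,q,\ldots,q)$ or $(q,\ldots,q)$, with $\tau$ copies of $q$ at the end. In both cases $\wt(\fu^-)=\wt(\fu)-1+(q-1)\tau$, and the formula follows. The standard series attached to $\fu$ thus have orders $N(\fu^-)+1,\ldots,N(\fu)$. Those attached to $\emptyset$ have orders $0,-1,-2,\ldots$.
\end{proof}

\subsection{Two bases}
The \emph{level} of a pair $(i,\fs)$, with $i\ge0$ and $\fs\in\cI$, is $\wt(\fs)+(q-1)i$. Let $W_w$ be the $A$-module spanned by the series $z^iF(\fs)$ of level at most $w$. The harmonic product shows that $W_wW_{w'}\subset W_{w+w'}$.

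\begin{proposition}\label{P:bases}
Let $w\ge0$.
\begin{enumerate}
\item The series $z^iF(\fs)$ of level at most $w$ with $\fs\in\IT$ form an $A$-basis of $W_w$.
\item The standard series of level at most $w$ form an $A$-basis of $W_w$. In the expansion of $G\in W_w$, the coefficient of the standard series of order $n$ has degree at most $n+\tdeg G$.
\end{enumerate}
\end{proposition}

\begin{proof}
The family in (1) spans $W_w$, by Proposition~\ref{P:red} and induction on the weight. The family in (2) is linearly independent over $k$, by Lemma~\ref{L:orders}.

We claim that the two families are indexed by sets of the same size. The pairs $(i,\emptyset)$ are common to both. The remaining pairs are
\begin{align*}
&\bigl(i,(\fp,a)\bigr),&&1\le a\le q-1,&&\text{of level }\wt(\fp)+a+(q-1)i&&\text{in (1)},\\
&\bigl(i,(\fp,a,\ones{i})\bigr),&&1\le a\le q,&&\text{of level }\wt(\fp)+a+qi&&\text{in (2)},
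\end{align*}
where $\fp\in\cJ$ and $i\ge0$. For fixed $\fp$, each level greater than $\wt(\fp)$ occurs exactly once in each line. This proves the claim. Hence both families are $k$-bases of $kW_w$, and (1) follows.

Let $0\neq G\in W_w$, and let $n$ be the least order of a standard series occurring in $G$. By \eqref{E:order}, the coefficient of this series is, up to sign, the coefficient of $z^{-n}$ in $G$. So it lies in $A$ and has degree at most $n+\tdeg G$. Subtracting this term from $G$ does not increase the total degree, and (2) follows by repetition.
\end{proof}

\subsection{Proof of Theorem~\ref{T:explicit}}
We now specialize the standard basis.

\begin{theorem}\label{T:expansion}
Let $w\ge1$, and let $P\ne0$ be an $A$-linear combination of elements of $\IT_{\le w}$ with coefficients of degree at most $h$. Let $m$ be the least integer with $\kappa_m\ge h+N_w$. Then $\sL(P)\ne0$, and there is an expansion
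\[
\sL(P)=\sum_{\fu\in\cJ,\ \wt(\fu)\le w}c_\fu\,T_m(\fu)\qquad(c_\fu\in k)
\]
such that, for every $\fu$ with $c_\fu\ne0$,
\begin{equation}\label{E:valbound}
\val\sL(P)\le q\,(h+N_w)\bigl((q-1)N(\fu)+w\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{P:bases}~(1), $W:=\bigcup_nW_n$ is a free $A[z]$-module on the $F(\fs)$ with $\fs\in\IT$. So $\overline W:=W/(z-\theta^{q^m})W$ is a free $A$-module on their classes, and evaluation at $z=\theta^{q^m}$ is defined on $\overline W$. Consider
\[
X:=\sum_\fu L_{m-1}^{w-\wt(\fu)}f^P_\fu(m)\,F(\fu)\in\overline W,
\]
where $\fu$ runs over the prefixes of the indices in $P$. By \eqref{E:size}, the coefficient of $F(\fu)$ is a polynomial of degree at most $h+(w-\wt(\fu))\kappa_m$. By \eqref{E:tail} and \eqref{E:split}, the value of $X$ is $L_{m-1}^w\sL(P)$.

Let $w'$ be the largest weight occurring in $P$. The terms of weight $w'$ in $X$ form a nonzero combination of basis vectors of weight $w'$. The other terms come from $W_{w'-1}$ and involve only basis vectors of smaller weight. Hence $X\ne0$.

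Call a monomial $\theta^EF(\fu)\in\overline W$ \emph{admissible} if $\fu\in\cJ$, $\wt(\fu)\le w$ and
\[
0\le E\le h+N(\fu)+(w-\wt(\fu))\kappa_m .
\]
Call it \emph{reduced} if in addition $E<(\tau(\fu)+1)q^m$. Its value has valuation $q^mN(\fu)-E$. We have seen that $X$ is an $\Fq$-linear combination of admissible monomials. We claim that each of these is an $\Fq$-linear combination of reduced ones.

Let $\theta^EF(\fu)$ be admissible and not reduced, and put $t:=\tau(\fu)+1$. Since $h+N(\fu)\le\kappa_m$, we have
\[
t(q-1)\kappa_m<tq^m\le E\le(w-\wt(\fu)+1)\kappa_m .
\]
Thus the level of $(t,\fu)$ is at most $w$. Expand $z^tF(\fu)$ by Proposition~\ref{P:bases}~(2) and multiply by $\theta^{E-tq^m}$. This writes $\theta^EF(\fu)$ as an $\Fq$-linear combination of monomials $\theta^{E'}F(\fu')$ with
\[
E'=E-(t-i)q^m+g,\qquad0\le g\le\Delta:=(N(\fu')-i)-(N(\fu)-t),
\]
where $(i,\fu')$ is standard and $\wt(\fu')+(q-1)i\le\wt(\fu)+(q-1)t\le w$. These monomials are admissible, because
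\[
E'-N(\fu')\le E-N(\fu)-(t-i)(q-1)\kappa_m\le E-N(\fu)+(\wt(\fu)-\wt(\fu'))\kappa_m .
\]
In passing from $\theta^EF(\fu)$ to $\theta^{E'}F(\fu')$ the valuation increases by $q^m\Delta-g$, which is positive unless $\Delta=0$. If $\Delta=0$, then $\fu'=\fu^-$ by Lemma~\ref{L:orders}. So the pair $(q^mN(\fu)-E,\,-N(\fu))$ always increases lexicographically. There are finitely many admissible monomials, and the claim follows.

Thus $X$ is a nonempty $\Fq$-linear combination of reduced monomials. For $\fu\ne\emptyset$, the valuation of a reduced monomial $\theta^EF(\fu)$ lies in the interval $(q^mN(\fu^-),\,q^mN(\fu)]$. For $\fu=\emptyset$ it is at most $0$. Hence distinct reduced monomials have distinct valuations. It follows that $\sL(P)\ne0$ and that $\val(L_{m-1}^w\sL(P))\le q^mN(\fu)$ for every $\fu$ that occurs. By \eqref{E:tail} we obtain an expansion of the required shape, with
\[
\val\sL(P)\le\frac{q^m}{q-1}\bigl((q-1)N(\fu)+w\bigr).
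\]
Finally, the minimality of $m$ gives $q^{m-1}=(q-1)\kappa_{m-1}+1\le(q-1)(h+N_w)$.
\end{proof}

Taking $h=\log_qH$, we deduce from \eqref{E:valbound} and \eqref{E:Nw} that $\val\Lambda\le q^{w+2}(h+q^{w+1})$. This proves Theorem~\ref{T:explicit}.

\section{The sharp measures}\label{S:measure}
Here we prove the lower bounds for $|\Lambda|_\infty$ in Theorem~\ref{T:main}. In view of \eqref{E:valbound}, the task is to show that the expansion of Theorem~\ref{T:expansion} contains an index whose depth is not too close to $w$.

\subsection{A zero estimate}
Fix $m\ge1$. For a sequence $f$ in $k_\infty$ we put
\[
(Jf)(d):=\sum_{d\le e<m}\frac{f(e)}{L_e}\qquad(d\le m).
\]
It is essential that the following bound does not depend on $t$.

\begin{lemma}\label{L:zeros}
Let $Q\in\cH$ and $B\ge1$. Assume that the indices in $\Supp(Q)$ have weight at most $B$, and that together they have at most $K$ distinct prefixes. Assume that $f(d):=\sL_{<d}(Q)$ is nonzero for some $d\ge1$. Then for every $t\ge0$, the sequence $J^tf$ has fewer than $K$ zeros in the range $B+K+1\le d<m$.
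\end{lemma}

\begin{proof}
Put $d_0:=B+K+1$. We first show that on $d\ge1$ the sequence $f$ is a $k_\infty$-linear combination of sequences $\varphi_1,\ldots,\varphi_{K'}$, with $K'\le K$, such that
\begin{equation}\label{E:growth}
\val\varphi_l(d)=\nu_lq^d+\mu_l\quad(d\ge d_0),\qquad0\le\nu_1<\cdots<\nu_{K'},
\end{equation}
for some real constants $\nu_l,\mu_l$.

Define series $F^*(\fv)$ by $F^*(\emptyset):=1$ and by $\sum_{\fv=(\fv',\fv'')}F^*(\fv')F(\fv'')=0$ for $\fv\ne\emptyset$. By induction, $F^*(\fv)\in W_{\wt(\fv)}$ and $\tdeg F^*(\fv)\le0$. By \eqref{E:split} we have $\sL(Q_\fv)=\sum_\fu T_d(\fu)f^Q_{(\fv,\fu)}(d)$. Inverting these identities by means of \eqref{E:tail}, we find
\begin{equation}\label{E:inverse}
f(d)=\sum_\fv\sL(Q_\fv)\,L_{d-1}^{-\wt(\fv)}F^*(\fv)\big|_{z=\theta^{q^d}},
\end{equation}
where $\fv$ runs over the prefixes of the indices in $Q$.

Let $\Pi:=\theta-z+L_1F(q-1)\in W_{q-1}$, so that $\tdeg\Pi\le1$. By \eqref{E:tail} and \eqref{E:g},
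\[
L_{d-1}^{1-q}\,\Pi(\theta^{q^d})=L_1\sL_{<d}(q-1)+L_1T_d(q-1)=L_1\sL(q-1),
\]
which is nonzero and independent of $d$. We insert its $e$th power in the term of \eqref{E:inverse} indexed by $\fv$, where $e:=\lfloor(B-\wt(\fv))/(q-1)\rfloor$. Then $f$ becomes a combination of at most $K$ sequences $L_{d-1}^{-B'}R(\theta^{q^d})$, where
\[
B-(q-1)<B'\le B,\qquad R=\Pi^eF^*(\fv)\in W_{B'},\qquad\tdeg R\le B .
\]

Fix $B'$, and choose a basis $R_1,\ldots,R_r$ of the $k$-span of the corresponding series $R$ from among them. The nonzero elements of this span have exactly $r$ different orders $o_1,\ldots,o_r$. By Proposition~\ref{P:bases}~(2), these lie between $-B'/(q-1)$ and $N_B$. The matrix of the coefficients of $z^{-o_1},\ldots,z^{-o_r}$ in $R_1,\ldots,R_r$ is invertible over $k$, and its entries are polynomials of degree at most $B+N_B$. Applying its adjugate, we get a basis $G_1,\ldots,G_r\in A(\!(1/z)\!)$ with $\ord G_l=o_l$. For $n>o_l$, the coefficient of $z^{-n}$ in $G_l$ has degree at most
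\[
(K-1)(B+N_B)+B+n\le K(B+N_B)+(n-o_l).
\]
For $d\ge d_0$ we have $q^d-1>K(B+N_B)$ by \eqref{E:Nw}, so the leading term of $G_l$ dominates at $z=\theta^{q^d}$. Hence $L_{d-1}^{-B'}G_l(\theta^{q^d})$ has valuation $\nu q^d+\mu$, with $\mu$ constant and $\nu=o_l+B'/(q-1)\ge0$. Different values of $B'$ are incongruent modulo $q-1$, so all the numbers $\nu$ are distinct. This proves \eqref{E:growth}.

Since $\nu_l\ge0$ and $\deg L_d$ is strictly increasing, the first term dominates in each sum defining $J$. By induction on $t$,
\[
\val(J^t\varphi_l)(d)=\nu_lq^d+\mu_l+t\deg L_d\qquad(d_0\le d<m).
\]
Let $d_0\le d_1<\cdots<d_{K'}<m$. By the strict rearrangement inequality, exactly one term in the expansion of $\det\bigl((J^t\varphi_l)(d_i)\bigr)_{l,i}$ has least valuation. So this determinant is nonzero. As $f$ is a nontrivial combination of the $\varphi_l$, the sequence $J^tf$ cannot vanish at all of $d_1,\ldots,d_{K'}$.
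\end{proof}

\subsection{The key lemma}
We treat two cases at once. In the \emph{homogeneous case} $P$ is supported on $\IT_w$, and in the \emph{general case} it is supported on $\IT_{\le w}$. Put $M_{-1}:=16$ and
\begin{equation}\label{E:M}
M_i:=\begin{cases}16M_{i-1}^2&\text{in the homogeneous case},\\ q^{5M_{i-1}^2}&\text{in the general case}.\end{cases}
\end{equation}

\begin{lemma}\label{L:key}
Let $m\ge w\ge1$ and $j\ge0$. Let $P\ne0$ be as above, with coefficients in $A$ of degree at most $q^m$. Suppose that
\begin{equation}\label{E:deep}
\sL(P)=\sum_\fu c_\fu T_m(\fu)\qquad(c_\fu\in k),
\end{equation}
where $c_\fu=0$ unless $\fu\in\cJ$, $\wt(\fu)\le w$ and $\dep(\fu)\ge w-j$. Then $w\le M_j$.
\end{lemma}

\begin{proof}
We may assume that $m>M_j$, since otherwise $w\le m\le M_j$.

\emph{Step 1: a tree.} Choose \eqref{E:deep} with as few nonzero terms as possible. There is at least one, since $\sL(P)\ne0$. A \emph{node} is a prefix of an index $\fu$ with $c_\fu\ne0$. Put
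\[
\rho(\fu):=w-\wt(\fu)\qquad\text{and}\qquad\iota(\fu):=j-\delta(\fu).
\]
The hypothesis says that
\begin{equation}\label{E:rho}
0\le\rho(\fu)\le\iota(\fu)\qquad\text{whenever }c_\fu\ne0 .
\end{equation}
In particular, $\rho$ and $\iota$ are nonnegative on all nodes.

The numbers $f^Q_\fu(m)$ depend unitriangularly on the coefficients of $Q\in\cH$. So there is a $Q$ supported on nodes with $f^Q_\fu(m)=c_\fu$ for all $\fu$. We write $f_\fu:=f^Q_\fu$; this sequence is zero if $\fu$ is not a node. By \eqref{E:split} we have $\sL(Q)=\sL(P)$. Proposition~\ref{P:red} and Theorem~\ref{T:explicit} then give $\red(Q)=P$. In particular, every index in $P$ has defect at most $j$.

For each node $\fu=(u_1,\ldots,u_r)$ there is a $d\ge m$ with $f_\fu(d)\ne0$. Indeed, splitting the sums at $m$ gives
\[
\sum_\fv c_{(\fu,\fv)}T_m(\fu,\fv)=\sum_{d_1>\cdots>d_r\ge m}L_{d_1}^{-u_1}\cdots L_{d_r}^{-u_r}f_\fu(d_r),
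\]
where the right side means $\lim_{d\to\infty}f_\fu(d)$ if $\fu=\emptyset$. If this vanished, we could delete the terms on the left from \eqref{E:deep}, contrary to minimality.

We shall prove the following by induction on $i$, for $0\le i\le j$:
\begin{equation}\label{E:claim}
\text{if $\fp$ is a node with $\iota(\fp)=i$, then $\rho(\fp)\le M_i$ and at most $M_i$ nodes begin with $\fp$.}
\end{equation}
The case $\fp=\emptyset$ is the lemma.

\emph{Step 2: a run of $1$'s.} Let $\fp$ be a node with $\iota(\fp)=i$, and put
\[
M:=M_{i-1},\qquad B:=2M-1,\qquad K:=4M^2,\qquad\fp_b:=(\fp,\ones{b}).
\]
From \eqref{E:M} we have $M\ge2i+3$, $1+M_0+\cdots+M_{i-1}\le2M$ and $4K\le M_i<m$.

Suppose that $(\fp_b,a)$ is a node with $a\ge2$. Then $\iota(\fp_b,a)=i-a+1$, so $a\le i+1$ and the induction hypothesis applies to this node. It gives
\begin{equation}\label{E:branch}
\rho(\fp_b)\le M+i+1\le B-i-1 .
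\end{equation}
(For $i=0$ there is no such node.) Apart from the nodes $\fp_b$ with $\rho(\fp_b)>B$, there are therefore at most
\[
(B+1)(1+M_0+\cdots+M_{i-1})\le K
\]
nodes beginning with $\fp$. So \eqref{E:claim} will follow once we show that $\rho(\fp)+K\le M_i$.

Put $t:=\rho(\fp)-B-2i-2$. If $t<0$, then $\rho(\fp)+K\le3M+K\le M_i$. Assume that $t\ge0$, and put
\[
\fp':=\fp_{2i+2},\qquad\fp'':=\fp_{2i+2+t},\qquad f:=f_{\fp''}.
\]
Then $\rho(\fp')=B+t$ and $\rho(\fp'')=B$.

Let $\fp_b$ be a node with $\rho(\fp_b)>B$. By \eqref{E:rho} we have $f_{\fp_b}(m)=c_{\fp_b}=0$. Hence some $(\fp_b,a)$ is a node, and by \eqref{E:branch} this happens only for $a=1$. Now \eqref{E:difference} gives $f_{\fp_b}=-Jf_{\fp_{b+1}}$ on $d\le m$. Thus $\fp'$ and $\fp''$ are nodes, and
\begin{equation}\label{E:J}
f_{\fp'}(d)=(-1)^t(J^tf)(d)\qquad(d\le m).
\end{equation}
By Step 1 and the count above, Lemma~\ref{L:zeros} applies to $f$ with our $B$ and $K$. By \eqref{E:branch}, Proposition~\ref{P:local} applies with $b=2i+2$ and with $b=2i+2+t$. It yields
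\begin{equation}\label{E:same}
f_{\fp'}(d)=\sL_{<d}(P_{\fp'})\qquad\text{and}\qquad f(d)=\sL_{<d}(P_{\fp''}).
\end{equation}

\emph{Step 3: the homogeneous case.} Every index in $P_{\fp'}$ has weight $B+t$ and defect at most $i$, hence depth at least $B+t-i$. By \eqref{E:J} and \eqref{E:same}, $(J^tf)(d)=0$ for all $d<B+t-i$. Here $B+t-i\le w\le m$, so Lemma~\ref{L:zeros} gives $(B+t-i)-(B+K+1)<K$. Thus $t\le2K+i$, and
\[
\rho(\fp)+K\le3K+B+3i+2\le4K=M_i .
\]

\emph{Step 4: the general case.} Since $m>4K$, Lemma~\ref{L:zeros} shows that $f$ does not vanish at all of $m-K,\ldots,m-1$. Let $d$ be the largest of these integers with $f(d)\ne0$. Then \eqref{E:J} reduces to
\[
f(d)=(-1)^tL_d^t\,f_{\fp'}(d).
\]
Let $D$ be the product of the monic irreducible polynomials of degree $d$. It divides $L_d$ and is prime to $L_{d-1}$. As $d\ge4$, we have $\deg D\ge q^d-2q^{d/2}\ge q^d/2$.

By \eqref{E:same} and \eqref{E:size}, $f_{\fp'}(d)$ lies in $A[1/L_{d-1}]$, and $L_{d-1}^Bf(d)$ is a nonzero polynomial of degree at most $q^m+Bq^d$. This polynomial is therefore divisible by $D^t$. Comparing degrees gives $t\le2(q^K+B)$, so
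\[
\rho(\fp)+K\le2q^K+3B+2i+2+K\le2q^K+2K\le q^{K+2}\le M_i .
\]
This completes the induction.
\end{proof}

\subsection{Proof of the lower bounds in Theorem~\ref{T:main}}
Let $\Lambda=\sL(P)$ be a form of height $H=q^h$, and suppose that $j\ge0$ satisfies $M_j<w$. The integer $m$ of Theorem~\ref{T:expansion} satisfies $q^m\ge h$. It also satisfies $m\ge w$, because $N_w\ge\kappa_w$. By Lemma~\ref{L:key}, the expansion in that theorem contains an index $\fu\in\cJ$ of depth $r\le w-j-1$. For this index,
\[
(q-1)N(\fu)\le q\,n(\fu)\le q^2\kappa_r\le q^{w-j+1}.
\]
Since $w>M_j\ge2j$, we also have $w\le q^{w-j+1}$. Now \eqref{E:valbound} gives
\begin{equation}\label{E:final}
|\Lambda|_\infty\ge(C_wH)^{-q^{w-j+3}}.
\end{equation}
For $j<0$, the inequality \eqref{E:final} holds by Theorem~\ref{T:explicit}.

In the homogeneous case $16M_j=2^{2^{j+4}}$. So we may take $j=\lfloor\log_2\log_2w\rfloor-4$, and then $w-j+3\le\alpha+8$.

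In the general case $M_{-1}^3\le y_4$ and $M_i^3=q^{15M_{i-1}^2}\le q^{M_{i-1}^3}$, whence $M_j\le y_{j+5}$. So we may take $j=\log_q^*w-6$, and then $w-j+3=\beta+9$. \qed

\section{Construction of small forms}\label{S:small}
It remains to show that the exponents just obtained have the right order.

\subsection{Some dimension counts}
Let $m$ be a positive integer and put $h:=q^m$. For $n,j\ge0$ and $0\le\ell<m$, let $V(n,j,\ell)$ be the $\Fq$-vector space of the $A$-linear combinations $P$ of elements of $\IT_{\le n}$, with coefficients of degree less than $h$, such that
\begin{itemize}
\item[(i)] $f^P_\fu(m)=0$ whenever $\dep(\fu)<n-j$;
\item[(ii)] $\sL_{<d}(P)=0$ for $m-\ell\le d\le m$.
\end{itemize}
Condition (i) makes $\sL(P)$ small, and condition (ii) serves the induction. Let $V^\circ(n,j,\ell)$ be the subspace of the elements supported on $\IT_n$. We write $e(n,j,\ell)$ and $e^\circ(n,j,\ell)$ for the dimensions of these two spaces divided by $h$.

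\begin{lemma}\label{L:count}
The following inequalities hold, and the first two also hold with $e^\circ$ in place of $e$.
\begin{enumerate}
\item $e(16,16,\ell)\ge954-\ell$.
\item $e(n,j,\ell)\ge e(n,j,\ell-1)-1-nq^{-\ell}$ for $\ell\ge1$.
\item $e^\circ(n,j,\ell)\ge e^\circ(n-1,j,\ell)+e^\circ(n-2,j-1,\ell)-1-nq^{-\ell}$ for $n\ge3$, $j\ge1$.
\item $e(n,j,\ell)\ge e(n-1,j,\ell)+\max\{e(n-2,j-1,\ell)-1,\,0\}-nq^{-\ell}$ for $n\ge3$, $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:size}, $L_{d-1}^n\sL_{<d}(P)$ is a polynomial of degree less than $h+nq^d$. So the equation $\sL_{<m-\ell}(P)=0$ amounts to at most $(1+nq^{-\ell})h$ linear conditions over $\Fq$. The weaker requirement $\sL_{<m-\ell}(P)\in A$ amounts to at most $nq^{-\ell}h$ conditions. The first count proves (2).

For (1), note that (i) is vacuous. There are $987$ indices of weight $16$ with entries in $\{1,2\}$ and last entry $1$, and they all lie in $\IT$. Finally, $\sum_{i=0}^\ell(1+16q^{-i})\le\ell+33$.

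Next let $P_1\in V(n-1,j,\ell)$ and $P_2\in V(n-2,j-1,\ell)$, and assume that $\emptyset\notin\Supp(P_2)$. This assumption is automatic in (3), and it costs at most $h$ conditions on $P_2$ in (4). Then
\[
P:=[1,P_1]+[2,P_2]
\]
is supported on $\IT_{\le n}$ and satisfies (i) for all $\fu\ne\emptyset$. By \eqref{E:difference}, $\sL_{<d}(P)$ takes a constant value $a$ for $m-\ell\le d\le m$. For (3), take $P_1$ and $P_2$ in the spaces $V^\circ$ and impose $a=0$. Then $P\in V^\circ(n,j,\ell)$. For (4), impose only $a\in A$. Then $\deg a<h$ by \eqref{E:size}, so $P-a[\emptyset]\in V(n,j,\ell)$.
\end{proof}

\begin{proposition}\label{P:small}
Let $w\ge16$.
\begin{enumerate}
\item There are $j\le16+\log_2\log_2w$ and $\ell$ such that $V^\circ(w,j,\ell)\ne0$ for all large $m$.
\item There are $j\le15+\log_q^*w$ and $\ell$ such that $V(w,j,\ell)\ne0$ for all large $m$.
\end{enumerate}
\end{proposition}

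\begin{proof}
For a given $w$ only finitely many values of $\ell$ are needed below, and we take $m$ larger than all of them.

(1) Put $\ell(n):=\lceil\log_qn\rceil$ and $e^\circ(n,j):=e^\circ(n,j,\ell(n))$. For $n\ge4$ we have $\ell(n)\le\ell(n-2)+1$ and $nq^{-\ell(n-2)}\le2$. Apply Lemma~\ref{L:count}~(3) with $\ell=\ell(n-2)$, and then Lemma~\ref{L:count}~(2) if $\ell(n)>\ell(n-2)$. Since the spaces shrink as $\ell$ grows, this gives
\begin{equation}\label{E:rec}
e^\circ(n,j)\ge e^\circ(n-1,j)+e^\circ(n-2,j-1)-5 .
\end{equation}
As $e^\circ(16,16)\ge950$, we get $e^\circ(n,16)\ge710$ for $16\le n\le64$. This settles the case $w\le64$.

Put $R_i:=16\cdot4^{2^i}$, so that $R_0=64$ and $R_{i+1}=R_i^2/16\ge4R_i$. We show by induction that $e^\circ(R_i,16+i)\ge6R_i$. Assume this for some $i$, and write $R:=R_i$ and $j:=16+i$. By \eqref{E:rec}, we have $e^\circ(n,j)\ge R$ for $R\le n\le2R$, and $e^\circ(2R+1,j)>0$. Summing \eqref{E:rec} over $R+2\le n\le2R+2$, with $j+1$ in place of $j$, gives $e^\circ(2R+2,j+1)\ge(R+1)(R-5)$. For $2R+2\le n\le R_{i+1}$ we deduce
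\[
e^\circ(n,j+1)\ge(R+1)(R-5)-5(n-2R-2)\ge R^2-5n\ge6R_{i+1}.
\]
This completes the induction. It also shows that for $R_i\le w\le R_{i+1}$ we have $e^\circ(w,j)>0$ for some $j\le17+i$ independent of $m$. In this range $i+1\le\log_2\log_2w$, which proves (1).

(2) Now put $R_i:=q^{2y_i+3}=q^3y_{i+1}^2$ and $\ell_i:=6y_i+9$, so that $q^{\ell_i}=R_i^3$. Then $R_0\ge32$ and $\ell_0=15$, and
\begin{equation}\label{E:R}
R_{i+1}\ge4R_i,\qquad\ell_{i+1}\le R_i-3,\qquad\sum_{n=1}^{2R_i+2}nq^{-\ell_i}\le1 .
\end{equation}
Let $I_0:=[16,2R_0+1]$, and let $I_i:=[2R_{i-1}+2,2R_i+1]$ for $i\ge1$. We claim that
\[
e(n,16+i,\ell_i)\ge2\qquad\text{for all }n\in I_i .
\]
For $i=0$ this follows from Lemma~\ref{L:count}~(1), (4) and \eqref{E:R}. Assume it for some $i$. Since $[R_i,2R_i]\subset I_i$, summing Lemma~\ref{L:count}~(4) over $R_i+2\le n\le2R_i+2$ gives $e(2R_i+2,17+i,\ell_i)\ge R_i$. Repeated use of Lemma~\ref{L:count}~(2) then gives
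\[
e(2R_i+2,17+i,\ell_{i+1})\ge R_i-(\ell_{i+1}-\ell_i)-1\ge3 .
\]
By Lemma~\ref{L:count}~(4) and \eqref{E:R}, this bound drops by at most $1$ as $n$ runs through $I_{i+1}$. The claim follows. Finally, $w$ lies in some $I_i$. Then $w>y_i$, so $16+i\le15+\log_q^*w$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{T:main}}
Let $\gamma:=\alpha-18$ in the homogeneous case and $\gamma:=\beta-17$ in the general case. We must find infinitely many forms with $|\Lambda|_\infty\le H^{-q^\gamma}$.

Suppose first that $\gamma\le0$. The values $\zeta_A(\ones{w})$ and $\zeta_A(2,\ones{w-2})$ are linearly independent over $k$ and have absolute value at most $1$. The continued fraction of their ratio gives infinitely many homogeneous forms with $|\Lambda|_\infty\le H^{-1}$, which suffices.

Suppose now that $\gamma>0$. Then $w\ge16$, and the integer $j$ of Proposition~\ref{P:small} satisfies $w-j-2\ge\gamma$. For each large $m$ take a nonzero $P$ in the space given by that proposition. By (i), only indices $\fu$ of depth at least $w-j$ contribute to \eqref{E:split}. For them, $\deg f^P_\fu(m)<h$ and
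\[
\val T_m(\fu)\ge\deg L_{m+w-j-1}\ge q^{w-j-1}h .
\]
So the form $\Lambda=\sL(P)$ has height $H\le q^h$ and satisfies
\[
\val\Lambda\ge(q^{w-j-1}-1)h\ge q^\gamma h .
\]
These values are nonzero by Theorem~\ref{T:explicit}, and they tend to $0$ as $m\to\infty$. Hence we obtain infinitely many distinct forms. This proves Theorem~\ref{T:main}. Corollary~\ref{C:exponent} follows, since $q^{\log_2\log_2w}=(\log_2w)^{\log_2q}$. \qed

\appendix

\section{Proof of Proposition~\ref{P:local}}

\subsection{Light indices}
We call a nonempty index $\fs=(s_1,\ldots,s_r)$ \emph{light} if $s_1+\cdots+s_l\le2l$ for all $l\le r$, with strict inequality for $l=r$.

\begin{lemma}\label{L:light}
Let $\fs$ be light. Then every index in $U(\fs)$ is light, and
\[
\sL_{<d}(U(\fs))=\sL_{<d}(\fs)\quad(d\ge0),\qquad U(\fu,\fs)=[\fu,U(\fs)]\quad(\fu\in\cJ).
\]
The same statements hold with $\red$ in place of $U$.
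\end{lemma}

\begin{proof}
We may assume that $\fs\notin\IT$. Let $\fp$ and $\fv$ be as in \eqref{E:decomp}, and put $c:=\dep(\fp)$. Since $s_1\le2\le q$ and $\fs\ne(q)$, the index $\fp$ is nonempty. The two identities now follow from Lemma~\ref{L:carry} and the definition of $U$.

Let $\fs'$ occur in $U(\fs)$. Its first $c-1$ entries are those of $\fs$, and its first $c$ entries have sum at most $\wt(\fp)+1$. In both cases of \eqref{E:decomp}, lightness gives $\wt(\fp)+q+1\le2(c+1)$. Hence $\wt(\fp)+1\le2c$. For $c<l\le\dep(\fs)$, the description of $(q-1)*\fv$ shows that the first $l$ entries of $\fs'$ have sum at most
\[
\wt(\fp)+q+v_1+\cdots+v_{l-c}=s_1+\cdots+s_l\le 2l,
\]
where the terms $v_i$ are absent if $\fv=\emptyset$. Finally, $\wt(\fs')=\wt(\fs)<2\dep(\fs)\le2\dep(\fs')$. So $\fs'$ is light. The statements about $\red$ follow by iteration.
\end{proof}

\begin{lemma}\label{L:prefix}
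Let $\fu\in\cJ$. Suppose that some index in $\red(\fu)$ begins with $(\fp,\ones{b})$, where $b\ge2(\delta(\fu)-\delta(\fp))+2$. Then $\fu$ begins with $\fp$.
\end{lemma}

\begin{proof}
There is a chain $\fu=\fu_0,\fu_1,\ldots,\fu_e$ with $\fu_{l+1}\in\Supp U(\fu_l)$, such that $\fu_e$ begins with $(\fp,\ones{b})$. We use only this chain. For $c\ge1$, the difference $U(\ones{c},\fu_l)-[\ones{c},U(\fu_l)]$ involves only indices beginning with $(\ones{c-1},2)$. So we may put $\ones{c}$ in front of $\fp$ and of all the $\fu_l$, and this changes no defect. We may therefore assume that $\wt(\fu)<2\dep(\fu)$.

Write $\fu=(\fu',\fs)$, where $\fs$ is the shortest suffix with $\wt(\fs)<2\dep(\fs)$. Every shorter suffix has weight at least twice its depth. It follows that $\fs$ is light and that $\wt(\fs)=2\dep(\fs)-1=2\delta(\fs)+1$. By Lemma~\ref{L:light}, $\fu_e=(\fu',\fs')$, where $\fs'$ is light and has the weight of $\fs$.

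If $\fp$ is a prefix of $\fu'$, we are done. Otherwise $\fp=(\fu',\fv)$, and $\fs'$ begins with $(\fv,\ones{b})$. Lightness gives $\wt(\fv)\le2\dep(\fv)$, that is, $\wt(\fv)\ge2\delta(\fv)$. Hence
\[
b\le\wt(\fs)-\wt(\fv)\le2(\delta(\fs)-\delta(\fv))+1=2(\delta(\fu)-\delta(\fp))+1,
\]
a contradiction.
\end{proof}

\subsection{Conclusion of the proof}
By linearity we may assume that $Q=[\fu]$. There are three cases.

Suppose that $\fu$ does not begin with $\fp$, or that $\fu=\fp$. Then neither $\fu$ nor any index in $\red(\fu)$ begins with $(\fp,\ones{b})$, by Lemma~\ref{L:prefix} or by comparing weights. Both sequences are zero.

Suppose that $\fu=(\fp,\ones{c})$ with $c\ge1$. Then $\fu\in\IT$, so $\red(Q)=Q$.

In the remaining case $\fu=(\fp,\ones{b},\fs)$, where $\fs$ begins with $\ones{i+1}$ and $\delta(\fs)\le i$. Such an index $\fs$ is light. By Lemma~\ref{L:light}, we have $\red(\fu)=[\fp,\ones{b},\red(\fs)]$ and $\sL_{<d}(\red(\fs))=\sL_{<d}(\fs)$ for all $d\ge0$. This is the required equality. \qed

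\end{document}
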